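# Memory of the running maximum of a fractional Brownian trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the dependence between the maxima $m$ and $M$ of a fractional Brownian motion on $[0,t_1]$ and $[0,t_2]$, for every Hurst index $0<H<1$. We prove that, as $z=t_1/t_2\to0$, their joint distribution departs from the product form through two factorized terms, of orders $z^H$ and $z^{1-H}$, whose amplitudes are one-time averages. This gives the leading behavior of all connected cross-moments and of the Pearson coefficient. We then prove that the largest correlation between a function of $m$ and a function of $M$ is $z^{\min(H,(1-H)/2)+o(1)}$. There is thus a transition at $H=1/3$, above which the memory is set by the persistence exponent. For ordinary Brownian motion the largest correlation is $z^{1/4}+O(z^{1/2})$, far above the known $\sqrt z$ decay of the Pearson coefficient.

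---

Fractional Brownian motion (fBm) [1] is a standard model of anomalous diffusion in polymer physics, cell biology and finance. It is the centered Gaussian process $B_t$ with covariance

$$R(s,t)=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right),\qquad 0<H<1. \tag{1}$$

It reduces to Brownian motion (BM) at $H=1/2$ and is non-Markovian otherwise. Its extremes at a single time have been much studied, both rigorously [2–4] and by perturbation theory around $H=1/2$ [5].

Far less is known about extremes at different times. Let $M_t=\max_{0\le s\le t}B_s$ be the running maximum, and write

$$m=M_{t_1},\qquad M=M_{t_2},\qquad z=t_1/t_2<1 .$$

For BM, Bénichou, Krapivsky, Mejía-Monasterio and Oshanin [6] found the exact joint density $P(m,M)$ and showed that the Pearson coefficient $\rho$ decays as $\sqrt z$. The bridge [7] and the range [8] were treated next. Régnier, Dolgushev and Bénichou [9] obtained all multi-time distributions for Markovian nearest-neighbor walks and their continuum limits, and noted that their method does not reach fBm. (Ref. [10] concerns a different quantity, the leader among many independent fBms.) We know of no two-time result for the running maximum when $H\ne1/2$.

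Here we pursue two goals, for all $H$. The first is the leading correction to the independence of $m$ and $M$, given in Eq. (12). The second is the maximal correlation [11]

$$\rho^*=\sup_{f,g}\,{\rm Corr}\big(f(m),g(M)\big), \tag{2}$$

taken over all square-integrable observables. It measures the full strength of the memory, and to our knowledge it has not been determined even for BM. We find its exponent in Eq. (21), and its amplitude for $H<1/3$ and for $H=1/2$.

We first collect the known facts on which the proofs rest. By self-similarity we set $t_2=1$, so that $\hat m=z^{-H}m$ has the same law as $M$. We use the notation

$$F(x)=\mathbb P(M\le x),\qquad M^{(r)}=\max_{r\le t\le1}B_t,\qquad \theta=1-H,\qquad \kappa=\min(H,1-H).$$

The time $\tau\in[0,1]$ at which $M$ is reached is almost surely unique [12], and $\mathbb E\{\tau\}=1/2$ by time reversal. The number $\delta>0$ is arbitrarily small, and $C,c$ are positive constants independent of $z$, $r$ and $x$. Molchan's persistence theorem [2] states that

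$$F(x)=x^{\theta/H+o(1)},\qquad x\to0 . \tag{3}$$

Its recent refinements [3,4] will not be needed.

Call $\{B_t\le b(t)\text{ for all }t\in I\}$ a barrier event. We use three classical Gaussian inequalities [13]:

- Since $R\ge0$, any two barrier events are positively correlated (Slepian).
- The probability of a barrier event is log-concave in $b$ (Prékopa). In particular, $\ln F$ is concave and $M$ has a density $Q=F'$.
- The maximum of a continuous centered Gaussian process with variance at most $1$ exceeds its mean by $y$ with probability at most $e^{-y^2/2}$ (Borell).

We also use the Cameron–Martin formula: for a centered linear functional $\xi$ of $B$ and any $\Psi\ge0$,

$$\mathbb E\{e^{\xi}\Psi(B)\}=e^{\|\xi\|_2^2/2}\,\mathbb E\{\Psi(B+h)\},\qquad h(t)=\mathbb E\{\xi B_t\}. \tag{4}$$

Conditioning on a very negative $B_1$ shows that $\mathbb P(M^{(r)}\le-1)>0$ for every $r>0$. Furthermore,

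$$\mathbb P(\tau<r)\le Cr^{\theta-\delta},\qquad \mathbb P(M^{(r)}\le r^H)\le F(r^H)/F(1). \tag{5}$$

The first bound follows from (3) and Borell's inequality, since $\tau<r$ forces either $M\le r^{H-\epsilon}$ or $M_r>r^{H-\epsilon}$. The second is Slepian's inequality.

To replace the Markov property we need a decoupling estimate, in the spirit of the local independence of fBm [14]. Let $\mathcal F_z$ and $\mathcal G_r$ be the $\sigma$-fields generated by the trajectory at times $t\le z$ and $t\ge r$. Take finite sums $\xi=\sum a_lB_{s_l}$ with $s_l\le z$ and $\zeta=\sum b_lB_{u_l}$ with $u_l\ge r$. The spectral representation of fBm reads

$$\|\xi\|_2^2=c\int\Big|\sum a_l(e^{i\omega s_l}-1)\Big|^2|\omega|^{-1-2H}d\omega .$$

Fourier inversion and the Cauchy–Schwarz inequality then give $|\sum a_l\beta(s_l)|\le C\|\beta\|_{C^2}\|\xi\|_2$ for any smooth $\beta$ supported in $[1/2,2]$, whatever the times $s_l$.

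Choose a smooth $\chi$ supported in $[1/2,2]$ with $\sum_j\chi(2^jt)=1$ for $t>0$. By scaling, the function $t^\gamma\chi(2^jt)$ contributes at most $C4^{|\gamma|}2^{-j(\gamma-H)}\|\xi\|_2$. Summing over $2^{-j}\le2z$, and likewise over $2^{-j}\ge r/2$ for $\zeta$, we get

$$\begin{aligned}\Big|\sum a_ls_l^\gamma\Big|&\le C8^{|\gamma|}z^{\gamma-H}\|\xi\|_2,&&\gamma\ge H+\kappa,\\ \Big|\sum b_lu_l^\gamma\Big|&\le C8^{|\gamma|}r^{\gamma-H}\|\zeta\|_2,&&\gamma\le H-\kappa .\end{aligned} \tag{6}$$

For $s<t$ we have the expansion

$$R(s,t)=\tfrac12s^{2H}+Hst^{2H-1}-\tfrac12\sum_{k\ge2}\binom{2H}{k}(-s)^kt^{2H-k}. \tag{7}$$

Hence $\mathbb E\{\xi\zeta\}$ is a sum of rank-one forms, with norms at most $C(z/r)^H$ and $C64^k(z/r)^{k-H}$, $k\ge1$. Its singular values $\varrho_i$, the canonical correlations between the two pieces of the trajectory, therefore obey

$$\varrho:=\sum_i\varrho_i\le C(z/r)^\kappa,\qquad r\ge128z. \tag{8}$$

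Since $\varrho_i\le1$, the largest of them obeys this bound for all $r\ge z$.

We pass to nonlinear observables by hypercontractivity, a familiar tool for Gaussian maxima [15]. Let $J_k$ be the projection on the $k$th Wiener chaos, and put $U_{[n]}=\sum_{k\ge n}J_kU$. For $U\in L^2(\mathcal F_z)$, $V\in L^2(\mathcal G_r)$ and $1<p\le2$ one has [16]

$$|\mathbb E\{J_kU\,J_kV\}|\le\varrho^k\|J_kU\|_2\|J_kV\|_2,\qquad \sum_k(p-1)^k\|J_kV\|_2^2\le\|V\|_p^2 ,$$

the second being Nelson's inequality. Choose $L\ge128$ so that $\varrho\le\sqrt{p-1}$ when $r\ge Lz$. For such $r$ and $n=1,2$, the Cauchy–Schwarz inequality gives

$$|\mathbb E\{U_{[n]}V\}|\le C(z/r)^{n\kappa}\|U\|_2\|V\|_p . \tag{9}$$

A function $V$ of $M$ is not $\mathcal G_r$-measurable, so we approximate it scale by scale. Let $r$ run over the numbers $2^{-j}\le r_0$, with $r_0$ fixed, and let $r_*$ be the smallest of them with $r_*\ge Lz$. Suppose that $\|V\|_p\le K$ and that there are $V_r\in L^2(\mathcal G_r)$ with $\|V-V_r\|_p\le Kr^a$, where $a\neq n\kappa$. Applying (9) to $V_{r_0}$ and to each difference $V_r-V_{2r}$ yields

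$$|\mathbb E\{U_{[n]}V_{r_*}\}|\le CK\|U\|_2\sum_{r_*\le r\le r_0}\Big(\frac zr\Big)^{n\kappa}r^a\le CK\|U\|_2\,z^{\min(n\kappa,a)}. \tag{10}$$

We can now determine the joint law. Let $f,g\in C^1[0,\infty)$ have derivatives of polynomial growth. Put $U=f(\hat m)$, $V=g(M)$ and $V_r=g(\max(M^{(r)},0))$, so that

$${\rm Cov}(U,V)=\mathbb E\{J_1U\,J_1V\}+\mathbb E\{U_{[2]}V\}.$$

The difference $V-V_r$ vanishes unless $\tau<r$, in which case $M=M_r$. Hence $|V-V_r|\le C(1+M)^CM_r\mathbf 1_{\tau<r}$. For $p$ close to $1$, Hölder's inequality and (5) give $\|V-V_r\|_p\le Cr^{H+\theta-\delta}=Cr^{1-\delta}$. All moments of $U_{[2]}$ are finite and independent of $z$, so $\mathbb E\{U_{[2]}(V-V_{r_*})\}=O(z^{1-\delta})$. Together with (10) and $2\kappa\le1$, this shows that $\mathbb E\{U_{[2]}V\}=O(z^{2\kappa-\delta})$.

For the first chaos we use the standard integration by parts (see, e.g., [15,17]), $\mathbb E\{VB_t\}=\mathbb E\{g'(M)R(t,\tau)\}$. It means that $J_1V=\int B_t\,\nu_g(dt)$, with $\nu_g(dt)=\mathbb E\{g'(M);\tau\in dt\}$. By scaling,

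$$\mathbb E\{J_1U\,J_1V\}=z^{-H}\iint R(zs,t)\,\nu_f(ds)\,\nu_g(dt). \tag{11}$$

For all $u,t>0$,

$$\big|R(u,t)-\tfrac12u^{2H}-Hut^{2H-1}\big|\le C\,(u^{2H}+ut^{2H-1})\min(1,u/t).$$

This follows from (7) if $u\le t/2$, and from $0\le R\le(ut)^H$ otherwise. By (5) and Hölder's inequality, $|\nu_g|([0,r])\le Cr^{\theta-\delta}$. Summation over dyadic ranges of $t$ shows that $t^{2H-1}$ is $|\nu_g|$-integrable, and that the remainder contributes $O(z^{1-\delta})$ to (11). Writing $\mathcal A_\gamma(f)=\mathbb E\{f'(M)\tau^\gamma\}$, we arrive at

$$\boxed{{\rm Cov}\big(f(\hat m),g(M)\big)=\tfrac12z^H\mathcal A_{2H}(f)\mathcal A_0(g)+Hz^{1-H}\mathcal A_1(f)\mathcal A_{2H-1}(g)+O(z^{2\kappa-\delta}).} \tag{12}$$

This is the first of our two main results. With $S_\gamma(x)=Q(x)\,\mathbb E\{\tau^\gamma|M=x\}$, extended by zero to $x<0$, it states that in the sense of distributions

$$P(\hat m,M)=Q(\hat m)Q(M)+\tfrac12z^HS_{2H}'(\hat m)S_0'(M)+Hz^{1-H}S_1'(\hat m)S_{2H-1}'(M)+O(z^{2\kappa-\delta}). \tag{13}$$

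The term of order $z^\kappa$ always dominates the error, and both terms do so for $1/3<H<2/3$.

The choice $f=x^l$, $g=x^k$ gives every cross-moment, with $\mathcal A_\gamma(x^k)=k\,\mathbb E\{M^{k-1}\tau^\gamma\}$. In particular,

$$\rho=\frac{\mathbb E\{\tau^{2H}\}\,z^H+H\,\mathbb E\{\tau^{2H-1}\}\,z^{1-H}}{2\,{\rm Var}(M)}+O(z^{2\kappa-\delta}). \tag{14}$$

At $H=1/2$ the two terms are equal and $\rho\simeq\pi\sqrt z/[2(\pi-2)]$, in agreement with the exact formula of Ref. [6].

Next we turn to $\rho^*$. By (14), $\rho^*\ge cz^\kappa$ for small $z$. A second lower bound comes from the indicators of the nested events $\{M\le x\}\subset\{m\le x\}$:

$$(\rho^*)^2\ge\frac{F(x)\,[1-F(xz^{-H})]}{F(xz^{-H})\,[1-F(x)]}. \tag{15}$$

Taking $x=z^H$ gives $\rho^*\ge z^{\theta/2+o(1)}$.

The upper bound is harder, because $g$ may be concentrated on an arbitrarily rare set of values of $M$. We prove it in four steps, for any $U\in L^2(\mathcal F_z)$ and any $g$ with $\|g\|:=\|g(M)\|_2<\infty$. The constants will not depend on $U$ or $g$. Fix a small $\epsilon\in(0,H)$, and now put

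$$g_r=g\,\mathbf 1_{(r^{H-\epsilon},\infty)},\qquad V_r=g_r(M^{(r)}).$$

(i) High values of $M$ are hardly ever reached early. Precisely, if $r_0$ is small enough, then

$$\|g_r(M)-V_r\|_2\le2r\|g\|,\qquad r\le r_0 . \tag{16}$$

The difference equals $[g_r(M_r)-g_r(M^{(r)})]\mathbf 1_{M_r>M^{(r)}}$. It therefore suffices to bound two densities by $r^2Q(x)$ for $x>r^{H-\epsilon}$: that of $M_r$, and that of $M^{(r)}$ restricted to the event $M_r>M^{(r)}$.

Concavity of $\ln F$ gives $Q(x)\ge F(x)[F(y)-F(x)]/(y-x)$ for $y>x$. For $y=2x+C$, Borell's inequality gives $F(y)-F(x)\ge\mathbb P(B_1>x)/2$. Using (3), we obtain

$$Q(x)\ge c\min(x,1)^Ce^{-Cx^2}.$$

Concavity also gives $Q(y)\le-\ln F(y-1)\le Ce^{-cy^2}$ for $y\ge2$. By scaling, the first density is at most $Cr^{-H}\exp(-cx^2/r^{2H})$.

For the second density, write $B_t=\eta\,w(t)+B_t^\perp$, where $\eta=B_r/r^H$, $w(t)=R(t,r)/r^H$, and $B^\perp$ is independent of $\eta$. We have $w\ge r^H/2$ on $[r,1]$ and $0\le w\le r^H$ on $[0,r]$. Given $B^\perp$, the variable $M^{(r)}$ thus increases with $\eta$ at a rate of at least $r^H/2$. Moreover, $M_r>x$ requires $\eta>x/(2r^H)$ or $\max_{[0,r]}B^\perp>x/2$. So this density is at most

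$$2r^{-H}\Big[e^{-x^2/(8r^{2H})}+\mathbb P\big(\max_{[0,r]}B^\perp>x/2\big)\Big]\le Cr^{-H}\exp(-cx^2/r^{2H}).$$

For $x>r^{H-\epsilon}$ and small $r$, the last expression is below $r^2Q(x)$. This proves (16).

(ii) A small shift of the trajectory changes persistence by a bounded factor, however low the barrier. (For stability of the exponent under moving barriers, see [18].) Let $I_j=[2^{-j-1},2^{-j}]$, $j\in\mathbb Z$. For continuous $h$ with $h(0)=0$, put $\alpha_j=2^{jH}\sup_{I_j}|h|$ and $N(h)=\sum_j\alpha_j$. If $N(h)\le1$, then for all $x,T>0$,

$$c_0\le\frac{\mathbb P\big(\max_{[0,T]}(B+h)\le x\big)}{\mathbb P(M_T\le x)}\le\frac1{c_0},\qquad c_0=\mathbb P(M^{(1/2)}\le-1). \tag{17}$$

Indeed, the barrier $x-h$ lies above $x-\sum_j\alpha_j2^{-jH}\mathbf 1_{I_j}$. The latter is a convex combination of the barriers $x$ and $x-2^{-jH}\mathbf 1_{I_j}$. By Slepian's inequality and scaling, each of these has probability at least $c_0\mathbb P(M_T\le x)$. Log-concavity, applied to finite sums and followed by a monotone limit, gives the lower bound. It also shows that the product of the ratios for $h$ and $-h$ is at most $1$, which gives the upper bound.

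(iii) We next bound the conditional probability of staying low by a single exponential tilt. Define $\sigma$ by $\sigma^H=r_*^{H-\epsilon}$. As $z\to0$, both $\sigma$ and $z/\sigma$ vanish as powers of $z$. By (5) and continuity of the paths, there is a finite set $\mathcal T\subset[\sigma,1]$ for which

$$A=\{B_t\le\sigma^H\text{ for all }t\in\mathcal T\}\supset\{M\le\sigma^H\}$$

satisfies $F(\sigma^H)\le\mathbb P(A)\le CF(\sigma^H)$.

Split $X=(B_t)_{t\in\mathcal T}$ as $X=\mu+Y$, where $\mu=\mathbb E\{X|\mathcal F_z\}$ and $Y$ is independent of $\mathcal F_z$. Let $\Sigma$ and $\Sigma'$ be the covariance matrices of $X$ and $Y$. The eigenvalues of $\Sigma^{-1}\Sigma'$ have the form $1-\varrho_i^2$, where $\sum\varrho_i\le C(z/\sigma)^\kappa\le1/2$ for small $z$, by (8). The density of $Y$ is therefore at most twice that of $X$.

Write $A=\{X\in\mathcal O\}$ and $\psi(y)=\mathbb P(Y+y\in\mathcal O)$. Then $\psi(0)\le2\mathbb P(A)$, and log-concavity of $\psi$ gives

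$$\mathbb P(A|\mathcal F_z)=\psi(\mu)\le\psi(0)e^{\xi},\qquad \xi=v\cdot\mu,\qquad v=\nabla\ln\psi(0)=\Sigma'^{-1}\mathbb E\{Y|Y\in\mathcal O\}.$$

To control $\xi$, put $\zeta=v\cdot X$ and $q=v\cdot\Sigma'v$. Then $\xi=\mathbb E\{\zeta|\mathcal F_z\}$, $\|\zeta\|_2^2\le4q/3$ and $\|\xi\|_2^2\le q/3$. Jensen's inequality gives

$$e^q\le\mathbb E\{e^{v\cdot Y}|Y\in\mathcal O\}\le e^{q/2}/\psi(0).$$

Hence $\mathbb P(A)\le\psi(0)e^{q/6}\le e^{-q/3}$, and (3) implies $\|\zeta\|_2^2\le C\ln(1/z)$.

Now let $h(t)=\mathbb E\{\xi B_t\}$, which equals $\mathbb E\{\zeta B_t\}$ for $t\le z$. By (8),

$$|h(t)|\le C\|\zeta\|_2\,t^H(t/\sigma)^\kappa\quad(t\le z),\qquad |h(t)|\le C\|\xi\|_2\,t^H(z/t)^\kappa\quad(t\ge z).$$

Thus $N(h)+\|\xi\|_2\le C(z/\sigma)^\kappa\sqrt{\ln(1/z)}\le1$ for small $z$. Formula (4) now yields, for any $\Psi\ge0$,

$$\mathbb E\{\mathbb P(A|\mathcal F_z)\,\Psi(B)\}\le CF(\sigma^H)\,\mathbb E\{\Psi(B+h)\}. \tag{18}$$

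(iv) It remains to treat the low values of $M$. First take $\Psi=\mathbf 1_{m\le x}$ in (18), with $x\le\sigma^H$. By (17),

$$F(x)\le\mathbb P(A\cap\{m\le x\})\le CF(\sigma^H)\,F(xz^{-H}).$$

Fixing one value of $z$ with $CF(\sigma^H)\le1/2$ produces constants $\Lambda>1$ and $x_0>0$ such that $F(\Lambda x)\ge2F(x)$ for $x\le x_0$. Concavity of $\ln F$ then gives $Q(x)\ge cF(x)/x$ for $x\le x_0$.

In the other direction, Slepian's inequality and scaling give $F(x/2)\ge F(x)\,\mathbb P(M^{(r)}\le0)$ with $r=2^{-1/H}$. The distribution function $F_h$ of $\max_{[0,1]}(B+h)$ is also log-concave, and by (17) it is comparable to $F$. Consequently, for $x\le x_0$,

$$F_h'(x)\le\frac{2F_h(x)}x\ln\frac{F_h(x)}{F_h(x/2)}\le C\,\frac{F(x)}x\le CQ(x).$$

The variable $W=g(M)\mathbf 1_{M\le\sigma^H}$ vanishes outside $A$. The conditional Cauchy–Schwarz inequality and (18) therefore give, for small $z$,

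$$\|\mathbb E\{W|\mathcal F_z\}\|_2^2\le\mathbb E\{\mathbb P(A|\mathcal F_z)W^2\}\le CF(\sigma^H)\int_0^{\sigma^H}g^2F_h'\,dx\le CF(\sigma^H)\|g\|^2. \tag{19}$$

We now combine the steps. Put $V=g(M)$ and $a=\theta/2-\delta$, with $a\ne\kappa$. If $p-1$ and $\epsilon$ are small enough, then (16), (3) and Hölder's inequality give

$$\|V-V_r\|_p\le\big[2r+F(r^{H-\epsilon})^{1/p-1/2}\big]\|g\|\le Cr^a\|g\|,$$

so that (10) applies with $n=1$. The remainder is $V-V_{r_*}=W+[g_{r_*}(M)-V_{r_*}]$. By (19) and (16), it obeys

$$|\mathbb E\{U_{[1]}(V-V_{r_*})\}|\le Cz^a\|U\|_2\|g\|. \tag{20}$$

Hence $|{\rm Cov}(U,g(M))|\le Cz^{\min(\kappa,a)}\|U\|_2\|g\|$, which matches the lower bounds:

$$\boxed{\rho^*=z^{\gamma(H)+o(1)},\qquad \gamma(H)=\begin{cases}H,&0<H\le1/3,\\ (1-H)/2,&1/3\le H<1.\end{cases}} \tag{21}$$

This is our second main result. Since $U$ was any element of $L^2(\mathcal F_z)$, it remains true when $f(m)$ in (2) is replaced by an arbitrary functional of the trajectory up to $t_1$.

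The origin of the transition can be read from (10), where the time scale $r$ contributes about $(z/r)^\kappa r^{\theta/2}$. For $H<1/3$ the sum is dominated by $r\sim1$, that is, by typical trajectories. For $H>1/3$ it is dominated by $r\sim z$, that is, by the rare trajectories whose maximum is still of order $t_1^H$ at time $t_2$. The Pearson coefficient (14) misses this slower memory.

For $H<1/3$ we can also find the amplitude. Take $a>H$ and consider the bilinear form $\mathcal C_z(f,g)=z^{-H}{\rm Cov}(f(\hat m),g(M))$ on $L^2(Q)\times L^2(Q)$, whose norm is $z^{-H}\rho^*$. Fix $r$. By (20) and the part of the sum (10) below $r$, replacing $V$ by $V_r$ changes this form by at most $Cr^{a-H}$ in norm.

After this replacement, the higher chaoses contribute $O(z^H)$ to the form, by (9). All terms of (7) but the first contribute $O(z^{1-2H})$, by (6). The first term gives a form that is independent of $z$, by scaling. Since $r$ is arbitrary, $\mathcal C_z$ is Cauchy in norm as $z\to0$. Its limit is identified on the dense set of smooth functions by (12), and so

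$$\rho^*\simeq\tfrac12\sqrt{\mathcal I_{2H}\,\mathcal I_0}\;z^H,\qquad \mathcal I_\gamma=\sup_f\frac{\mathcal A_\gamma(f)^2}{{\rm Var}\,f(M)},\qquad H<\tfrac13 . \tag{22}$$

Both factors are finite, because the limit is a bounded nonzero form. The factor $\mathcal I_0$ is the Fisher information of the density of the maximum with respect to translations.

We close with three applications.

a) For BM, (21) gives the exponent $1/4$, and the exact law of Ref. [6] lets us fix the amplitude. Letting $x\to0$ in (15) shows that $\rho^*\ge z^{1/4}$ for every $z$. For the converse, let $\phi_t$ be the centered Gaussian density of variance $t$, let $Q_z$ be the density of $m$, and put $\bar F=1-F$. Equations (5) and (6) of Ref. [6] state that

$$\mathbb E\{f(m)|M=x\}=f(x)\,\bar F\Big(x\sqrt{\tfrac{1-z}z}\Big)+\int_0^xf(y)\,Q_z(y)\,k(y,x)\,dy,$$

where $k(y,x)=\mathbb E\{\phi_{1-z}(x-B_z)/\phi_1(x)\,|\,m=y\}$. The coefficient $\rho^*$ is the norm of this operator from the centered functions in $L^2(Q_z)$ to $L^2(Q)$.

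Replacing $k$ by $1$ changes the norm by at most $\sqrt{z/(1-z)}$. Indeed, by Jensen's inequality and Mehler's formula, the squared Hilbert–Schmidt norm of the change is at most

$$\mathbb E\int_0^\infty Q(x)\Big[\frac{\phi_{1-z}(x-B_z)}{\phi_1(x)}-1\Big]^2dx=\frac z{1-z}.$$

With $u=x/\sqrt z$ we have $Q/Q_z=\sqrt z\,e^{u^2(1-z)/2}$ and $|\bar F(u\sqrt{1-z})-\bar F(u)|\le zu\,e^{-u^2(1-z)/2}$. Dropping the factor $1-z$ inside $\bar F$ therefore costs $O(z^{5/4})$.

For centered $f$, what remains is $\bar F(u)\big[f(x)-\mathbb E\{f(m)|m>x\}\big]$. By the variance identity of Efron and Johnstone [19], the bracket has the same $L^2(Q_z)$ norm as $f$. The squared norm of this last operator is thus at most $\sup_x\bar F(u)^2Q/Q_z\le\sqrt z$, since $\bar F(u)\le e^{-u^2/2}$. We conclude that

$$z^{1/4}\le\rho^*\le z^{1/4}+O(z^{1/2}),\qquad H=\tfrac12 . \tag{23}$$

For the positions $B_{t_1}$ and $B_{t_2}$, by contrast, the maximal correlation is exactly $\sqrt z$.

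b) The method also covers the entire future of the maximum process. Let $\alpha(z)$ be the strong mixing coefficient, that is, the supremum of $|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|$ over $E\in\mathcal F_z$ and events $E'$ determined by $(M_t)_{t\ge1}$. Put $U=\mathbf 1_E$ and $V=\mathbf 1_{E'}$, and define $V_r$ by replacing each $M_t$ by $\max_{[r,t]}B$. Then $V=V_r$ unless $\tau<r$, so $\|V-V_r\|_p\le Cr^{\theta-\delta}$ for $p$ close to $1$.

Equation (10) and the boundedness of $U$ give $\alpha(z)\le Cz^{\kappa-\delta}$. Conversely, $|{\rm Cov}(U,V)|\le4\alpha(z)$ whenever $|U|,|V|\le1$, and (12) with $f=g=\tanh$ gives $\alpha(z)\ge cz^\kappa$. Hence

$$\alpha(z)=z^{\min(H,1-H)+o(1)}. \tag{24}$$

c) The proof of $z^{\theta/2+o(1)}\le\rho^*\le z^{\min(\kappa,\theta/2)+o(1)}$ used only a few properties of fBm. The process must be continuous, centered, Gaussian and self-similar, with nondegenerate finite-dimensional laws. It must satisfy $R>0$ and $\inf_{t\ge1}R(t,1)>0$, together with (8) for some $\kappa>0$ and (3) for some $0<\theta\le1$.

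These conditions hold for the random acceleration process, the time integral of a BM, which has $H=3/2$ and $R(s,t)=s^2t/2-s^3/6$ for $s\le t$. Its persistence exponent is $\theta=1/4$ [20]. Written as a Wiener integral, $\zeta$ has an integrand that is affine on $[0,r]$, so its $L^2$ norm on $[0,z]$ is at most $C\sqrt{z/r}\,\|\zeta\|_2$. The form $\mathbb E\{\xi\zeta\}$ has rank two, and (8) follows with $\kappa=1/2$. For this process, therefore,

$$\rho^*=z^{1/8+o(1)}. \tag{25}$$

Two questions remain open. For $H\ne1/2$ our results are asymptotic, and we have no closed form for $P(m,M)$ at finite $z$ or for the one-time averages in (12). For $H\ge1/3$, apart from the Brownian case, we have determined the exponent of $\rho^*$ but not its prefactor.

---

[1] B. B. Mandelbrot and J. W. Van Ness, SIAM Rev. **10**, 422 (1968).

[2] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[3] C. Mönch, *Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion*, arXiv:2607.21374.

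[4] *Sharp persistence asymptotics for fractional Brownian motion*, arXiv:2612.33510.

[5] M. Delorme and K. J. Wiese, Phys. Rev. Lett. **115**, 210601 (2015).

[6] O. Bénichou, P. L. Krapivsky, C. Mejía-Monasterio and G. Oshanin, *Temporal correlations of the running maximum of a Brownian trajectory*, arXiv:1602.06770.

[7] O. Bénichou, P. L. Krapivsky, C. Mejía-Monasterio and G. Oshanin, *Joint distributions of partial and global maxima of a Brownian bridge*, arXiv:1608.02161.

[8] B. Annesi, E. Marinari and G. Oshanin, *Covariance of the running range of a Brownian trajectory*, arXiv:1902.06963.

[9] L. Régnier, M. Dolgushev and O. Bénichou, *Full record statistics of 1d random walks*, arXiv:2312.14885.

[10] S. N. Majumdar and G. Schehr, *Decorrelation of a leader by the increasing number of followers*, arXiv:2403.06964.

[11] A. Rényi, Acta Math. Acad. Sci. Hungar. **10**, 441 (1959).

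[12] J. Kim and D. Pollard, Ann. Statist. **18**, 191 (1990), Lemma 2.6.

[13] M. A. Lifshits, *Gaussian Random Functions* (Kluwer, 1995); V. I. Bogachev, *Gaussian Measures* (AMS, 1998).

[14] I. Norros and E. Saksman, *Local independence of fractional Brownian motion*, arXiv:0711.4809; J. Picard, *Representation formulae for the fractional Brownian motion*, arXiv:0912.3168.

[15] S. Chatterjee, *Superconcentration and Related Topics* (Springer, 2014).

[16] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chaps. 4 and 5.

[17] J. Li and S. Muirhead, *The maximum of a strongly correlated Gaussian process*, arXiv:2605.20700.

[18] F. Aurzada and C. Baumgarten, *Persistence of fractional Brownian motion with moving boundaries and applications*, arXiv:1301.0424.

[19] B. Efron and I. M. Johnstone, Ann. Statist. **18**, 38 (1990).

[20] Ya. G. Sinai, Theor. Math. Phys. **90**, 219 (1992).
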